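\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Rh}{R_{\rm hyp}}
\newcommand{\Ra}{R_{\rm har}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The conformally invariant Hardy--Sobolev--Maz'ya inequality]{Rigidity and Extremals for the Conformally Invariant Hardy--Sobolev--Maz'ya Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $-\Delta-R^{-2}$ on a domain $D\subset\R^n$ ($n\ge3$), where $R$ is the hyperbolic or the harmonic radius of $D$. Benguria, Frank and Loss asked for which domains it satisfies the Sobolev inequality with the same constant as on the half-space. For the hyperbolic radius, we show in every dimension that balls are the only such smooth bounded domains. On all the others, convex or not, the best constant is strictly smaller and is attained. For the harmonic radius, we prove the same for three-dimensional domains with connected boundary. The strict inequality comes from a second variation at a non-umbilic boundary point, and from the positivity of a mass when there is no such point.
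\end{abstract}

\maketitle

\section{Introduction}

Hardy--Sobolev--Maz'ya inequalities combine a Hardy term with optimal coefficient and a critical Sobolev term. On the half-space $\R^n_+=\{X=(x,z):x\in\R^{n-1},\ z>0\}$, $n\ge3$, Maz'ya \cite{Ma} showed that
\begin{equation}\label{HSM}
\int_{\R^n_+}\Big(|\nabla f|^2-\frac{f^2}{4z^2}\Big)dX\ge\mu_n\|f\|_{2^*}^2\qquad\text{for all }f\in C_c^\infty(\R^n_+),
\end{equation}
where $2^*=\frac{2n}{n-2}$ and $\mu_n>0$ denotes the best constant. Tertikas--Tintarev \cite{TT} proved that $\mu_n$ is attained for $n\ge4$; see also Mancini--Sandeep \cite{MS}. No formula for the extremal is known. Benguria--Frank--Loss \cite{BFL} proved that $\mu_3$ is the Sobolev constant and is not attained. Versions of \eqref{HSM} on other domains, without sharp constants, are due to Filippas--Maz'ya--Tertikas \cite{FMT} and Frank--Loss \cite{FL}. See \cite{BKS} for recent $L^p$ results.

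Inequality \eqref{HSM} is M\"obius invariant, but the distance to the boundary of a domain is not. It has two classical covariant substitutes \cite{BF}. The \emph{hyperbolic radius} $\Rh$ is the function for which $4\Rh^{-2}g_{\rm Eucl}$ is the complete metric of scalar curvature $-n(n-1)$ on $D$ found by Loewner--Nirenberg \cite{LN}. The \emph{harmonic radius} is $\Ra(X)=H(X,X)^{-1/(n-2)}$, where $|X-Y|^{2-n}-H(X,Y)$ is the Dirichlet Green function. Both equal $2z$ on $\R^n_+$ and $1-|X|^2$ on the unit ball. For either choice of $R$, set
\begin{equation}\label{mu}
\E(f)=\int_D\Big(|\nabla f|^2-\frac{f^2}{R^2}\Big)dX,\qquad
\mu(D)=\inf_{f\in C_c^\infty(D)\setminus\{0\}}\frac{\E(f)}{\|f\|_{2^*}^2}.
\end{equation}
This number is M\"obius invariant, so it equals $\mu_n$ on half-spaces, balls and exteriors of balls. In \cite[Section 1]{BFL}, Benguria, Frank and Loss asked for which domains one has
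\begin{equation}\label{BFL}
\E(f)\ge\mu_n\|f\|_{2^*}^2\qquad\text{for all }f\in C_c^\infty(D),
\end{equation}
and proposed this formulation as a route to the sharp inequality on convex domains. We answer the question for the hyperbolic radius on smooth domains, which by invariance we take to be bounded.

\begin{theorem}[The hyperbolic radius]\label{T1}
Let $D\subset\R^n$, $n\ge3$, be a smooth bounded domain and let $R=\Rh$. Then \eqref{BFL} holds if and only if $D$ is a ball.
\end{theorem}

\begin{theorem}[The harmonic radius]\label{T2}
Let $D\subset\R^3$ be a smooth bounded domain and let $R=\Ra$. If \eqref{BFL} holds, then every component of $\partial D$ is a round sphere. In particular, if $\partial D$ is connected, then \eqref{BFL} holds if and only if $D$ is a ball.
\end{theorem}

We do not settle the remaining cases for the harmonic radius, namely $n\ge4$ and domains of $\R^3$ bounded by several spheres.

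The strict inequality restores compactness. Let $d$ be a smooth positive function on $D$, equal to the distance to $\partial D$ near $\partial D$. Let $\mathcal H$ be the completion of $C_c^\infty(D)$ for the norm given by $\|\sqrt d\,W\|^2=\int_Dd\,(|\nabla W|^2+W^2)$.

\begin{theorem}[Extremals]\label{T3}
In the setting of Theorem \ref{T1}, or of Theorem \ref{T2} with $\partial D$ connected, $\mu(D)$ is attained in $\mathcal H$ whenever $D$ is not a ball.
\end{theorem}

Our approach comes from the work of Chan, Ghoussoub, Mazumdar, Shakerian and Faria \cite{CGMSF} on interior Hardy singularities. They identify a hyperbolic problem conformally with a Euclidean one having a singular potential, and treat the radial equation by a change of variable that makes it Euclidean. They then get below the model constant by means of either a local term or a mass, in the manner of Aubin \cite{Au} and Schoen \cite{Sc}. We use this scheme for a potential that is singular on the whole boundary. The choice of coordinates at a non-umbilic point follows Escobar \cite{Es}, and the use of a corrected test function follows Marques \cite{Mq} and Brendle \cite{Br}.

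The main difficulty is that for $n\ge4$ the sign of the local term must be found without knowing the extremal. Throughout, we write
\[
m=n-1,\qquad c_n=\frac{m-1}{4m},\qquad \Hn=(\R^n_+,\ g=z^{-2}g_{\rm Eucl}).
\]
Let $u$ be the extremal of \eqref{HSM} viewed on $\Hn$, radial about $X_0=(0,1)$ and normalized as in \eqref{equ} below.

\begin{theorem}\label{T4}
Let $n\ge4$, let $h$ be a trace-free symmetric $m\times m$ matrix with $\sum h_{ij}^2=1$, and let $E=z^{-1}h_{ij}dx^idx^j$. There is $v\in C_c^\infty(\Hn)$, with zero mean on all geodesic spheres about $X_0$, such that
\begin{multline*}
\J(v):=\int_{\Hn}\Big[2|E\nabla u|^2-\Big(c_n+\frac1{12m(m-1)}\Big)z^2u^2+4E(\nabla u,\nabla v)\\
+|\nabla v|^2-\frac{m^2}4v^2-(2^*-1)u^{2^*-2}v^2\Big]dv_g<0 .
\end{multline*}
\end{theorem}

\section{Hardy--Sobolev--Maz'ya inequalities in hyperbolic form}

Let $\rho=\Rh/2$, $g_D=\rho^{-2}g_{\rm Eucl}$ and $f=\rho^{-(n-2)/2}\phi$. By covariance of the conformal Laplacian,
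\begin{equation}\label{conf}
\E(f)=\int_D\Big(|\nabla\phi|^2_{g_D}-\frac{m^2}4\phi^2\Big)dv_{g_D}.
\end{equation}
Both radii are $2d+O(d^2)$ near $\partial D$, so for both of them
\begin{equation}\label{gs}
\E(\sqrt d\,W)=\int_D\big(d\,|\nabla W|^2+q\,W^2\big)dX\qquad\text{with }q\in L^\infty(D).
\end{equation}
On the half-space, $\E(\sqrt z\,W)=\int z|\nabla W|^2$. By a logarithmic cut-off, we may use test functions for which $W$ is Lipschitz up to the boundary and does not vanish there. Their energy is always understood in the form \eqref{gs}.

Let $r$ be the distance to $X_0$ in $\Hn$, and put
\[
S=\sinh r,\qquad C=\cosh r=\frac{1+|X|^2}{2z}.
\]
Primes denote derivatives in $r$. For $n\ge4$, by \cite{TT,MS}, there is a positive radial extremal $u$ with
\begin{equation}\label{equ}
u''+m\frac CSu'+\frac{m^2}4u+u^{2^*-1}=0,\qquad u'<0\ \text{ for }r>0.
\end{equation}

\begin{lemma}\label{decay}
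As $r\to\infty$, the function $\tilde u=S^{m/2}u$ has a positive limit and $\tilde u'=O(S^{-2})$. Consequently $W_0=z^{-m/2}u$ satisfies $|\nabla^jW_0|=O((1+|X|)^{-m-j})$ for $j=0,1$.
\end{lemma}

\begin{proof}
Finite energy gives $\tilde u'\in L^2$, hence $\tilde u=O(\sqrt r)$. Therefore
\[
\tilde u''=\Big(\frac{m(m-2)}{4S^2}-u^{4/(m-1)}\Big)\tilde u=O(e^{-2r})\tilde u .
\]
Integrating from infinity gives a finite limit and the bound on $\tilde u'$. A zero limit would force $\tilde u\equiv0$ by Gronwall's lemma. Finally, $W_0=(2/(1+|X|^2))^{m/2}C^{m/2}u$.
\end{proof}

For $n=3$, the Green function replaces the extremal. If $f=a|X-Y|^{-1}+\beta$ near a point $Y\in D$, with $a>0$, $\beta$ Lipschitz and $\beta(Y)=0$, define
\[
\E^{\rm ren}(f)=\lim_{s\to0}\Big[\int_{D\setminus B_s(Y)}\Big(|\nabla f|^2-\frac{f^2}{R^2}\Big)-\frac{4\pi a^2}s\Big].
\]
On $\R^3_+$ the Green function with pole $X_0$ is $\sqrt z\,W_0$ (see \cite{BFL}), where now
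\begin{equation}\label{G3}
W_0=\frac2{|X-X_0|\,|X+X_0|},\qquad \operatorname{div}(z\nabla W_0)=0\ \text{ away from }X_0 .
\end{equation}
Since $\sqrt z\,W_0=|X-X_0|^{-1}(1+|X-X_0|^2/4z)^{-1/2}$, integration by parts gives $\E^{\rm ren}(\sqrt z\,W_0)=0$. The following is a form of the usual mass criterion \cite{Sc,Dr,CGMSF}.

\begin{lemma}\label{crit}
Let $n=3$. If $\E^{\rm ren}(f)<0$ for some $f$ as above, then $\mu(D)<\mu_3$.
\end{lemma}

\begin{proof}
We may assume that $Y=0$, $a=1$ and, after a cut-off, that $f$ has compact support in $D$. Let $\vartheta=|X|f=1+O(|X|^2)$ and $U=(\varepsilon^2+|X|^2)^{-1/2}$, so that $-\Delta U=3\varepsilon^2U^5$. Then
\[
\E(\vartheta U)=\int U^2\Big(|\nabla\vartheta|^2-\frac{\vartheta^2}{R^2}\Big)+3\varepsilon^2\int\vartheta^2U^6 .
\]
The first integral tends to $\E^{\rm ren}(f)$ as $\varepsilon\to0$. The last term and $\mu_3\|\vartheta U\|_6^2$ both equal $3\varepsilon^2\int_{\R^3}U^6+O(\varepsilon)$.
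\end{proof}

\section{The radial extremal in Euclidean variables}

In this section and the next, $m\ge3$. Set $t=\log\tanh(r/2)\in(-\infty,0)$, the logarithm of the Euclidean radius in the ball model. Dots denote $\frac d{dt}=S\frac d{dr}$, so $\dot S=CS$ and $\dot C=S^2$. With $a=\frac{m-1}2$ and $\Phi=S^au$, equation \eqref{equ} becomes
\begin{equation}\label{cyl}
-\ddot\Phi+a^2\Phi=\tfrac14S^2\Phi+\Phi^{1+2/a}.
\end{equation}
Define
\[
y=-\frac{\dot u}{au}>0,\qquad \xi=\frac{\dot\Phi}{a\Phi}=C-y,\qquad k=\xi^2-1-\dot\xi,
\]
\[
I(r)=\int_0^rCS^mu^2\,dr,\qquad \varpi=\frac I{S^{m+1}u^2}.
\]
The function $k$ measures the trace-free Ricci tensor of $u^{4/(n-2)}g$, and \eqref{kdot} below is a radial form of Obata's identity \cite{Ob}.

\begin{lemma}\label{L1}
We have
\begin{gather}
\dot k+(m-1)\xi k=\frac{yS^2}{m-1},\label{kdot}\\
0<k=\frac{S^2(n\varpi-1)}{(m-1)^2},\qquad \varpi\le1,\qquad \xi>-\frac{C+1}2.\label{kb}
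\end{gather}
Moreover, $I/S$ is non-decreasing.
\end{lemma}

\begin{proof}
Equation \eqref{cyl} reads $\Phi^{2/a}=a(a+1)(1-\xi^2)+ak-S^2/4$. Differentiating this and using $(\Phi^{2/a})^{\textstyle\cdot}=2\xi\Phi^{2/a}$ gives \eqref{kdot}. Hence
\[
(m-1)\Phi^2k=\int_{-\infty}^t\Phi^2S^2(C-\xi)\,dt>0 .
\]
Since $\dot I=\Phi^2S^2C$ and $(\Phi^2S^2)^{\textstyle\cdot}=\Phi^2S^2((m-1)\xi+2C)$, the formula for $k$ follows. Substituting it back, we get
\begin{equation}\label{poh}
\frac{4(m-1)}{m+1}\Phi^{2/a}=(m-1)^2(1-\xi^2)+S^2(2\varpi-1).
\end{equation}

Let $\mathcal D=S^{m+1}u^2(1-\varpi)$ and $p=C+(m-1)\xi=2S\tilde u'/\tilde u$. Then $\dot{\mathcal D}=S^{m+1}u^2p$ and $\mathcal D(0)=0$. By Lemma \ref{decay}, $p=O(1/S)$ and $\Phi\to0$ as $r\to\infty$. So \eqref{poh} gives $S^2(1-\varpi)=O(1)$, whence $\mathcal D\to0$.

If $\mathcal D$ had a negative minimum, then at that point $p=0$, $\dot p\ge0$ and $k>mS^2/(m-1)^2$. But then
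\[
(m-1)\dot p=(m-1)S^2+C^2-(m-1)^2(1+k)<1-(m-1)^2<0 .
\]
Thus $\varpi\le1$, which is equivalent to $(I/S)'\ge0$. Finally, \eqref{poh} yields $\xi^2<1+S^2/4\le(C+1)^2/4$.
\end{proof}

\begin{lemma}\label{L2}
Let $\tau=k/y$ and
\[
\Lambda=2\tau^2+(m+1)\tau(C+\xi)-\frac{S^2}{m-1}.
\]
Then $\Lambda>-k/C^2$ for all $r>0$. Also, $\beta=m\xi+\tau$ satisfies
\begin{equation}\label{ric}
\beta^2-\dot\beta-(m-1)\xi\beta=m+\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $B=C+\xi>0$. From the definitions and \eqref{kdot},
\[
\dot y=y(B+\tau),\qquad \dot B=C^2+\xi^2-2-y\tau,\qquad \dot\tau=\frac{S^2}{m-1}-\tau(\tau+C+m\xi).
\]
This gives \eqref{ric}. Let $\iota=y/C^2$ and $\Lambda_1=\Lambda+\tau\iota$. As $r\to0$, $y$ is asymptotic to a positive multiple of $r^2$, so \eqref{kdot} gives $\tau\sim r^2/((m-1)(m+3))$. Hence $\Lambda_1\sim r^2/(m+3)>0$. It now suffices to show that $\dot\Lambda_1>0$ at any zero of $\Lambda_1$.

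At such a zero, we substitute $S^2/(m-1)=\tau(2\tau+(m+1)B+\iota)$ and find $\dot\Lambda_1=\tau(4\tau^2+A_1\tau+A_0)$, where
\begin{align*}
A_1&=4(m-1)C+(2m+6)\xi+6\iota,\\
A_0&=(m+1)\big[(m-1)CB+2\xi^2-2\big]+\iota\big[2(m-1)C+(m+3)\xi+2/C+\iota\big].
\end{align*}
For fixed $C,\xi,\iota$, both expressions increase with $m\ge3$, because $2C+\xi>0$ and $3CB>1-\xi^2$. We may therefore put $m=3$:
\[
A_1=8C+12\xi+6\iota,\qquad A_0=8(S^2+C\xi+\xi^2)+\iota(4C+6\xi+2/C+\iota).
\]
Both are positive if $\xi\ge0$. If $\xi<0$, then $\iota>1/C$, and \eqref{kb} gives $A_1>2C-6+6/C>0$ and $4C+6\xi+3/C>C-3+3/C>0$. Hence
\[
A_0>8S^2+8\xi^2+\Big(8C+\frac6C\Big)\xi+4+\frac3{C^2}\ge6C^2-7+\frac{15}{8C^2}>0 ,
\]
where we minimized over $\xi$ and used $C\ge1$.
\end{proof}

\begin{lemma}\label{L3}
Define $V_1$, $V$ and $\theta$ by
\[
V_1=\frac C{4m}\int_r^\infty\frac{I}{S^mC^2}\,dr,\qquad V=c_nu^2+V_1=c_nu^2(1+\theta).
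\]
Then $V,V',V''=O(S^{-m})$ at infinity, and
\begin{equation}\label{V}
(n-\Delta_g)V_1=\frac{u^2}{4m},\qquad V''-\frac CSV'=u'^2 .
\end{equation}
Moreover, for all $\lambda\ge2n$ and $r>0$,
\begin{equation}\label{det}
\lambda\theta+(1+\theta)\Lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
The decay follows from Lemma \ref{decay}. We have $S^m(SV_1-CV_1')=I/(4m)$, and differentiating gives the first identity in \eqref{V}. It follows that $V_1''-\frac CSV_1'=u^2(n\varpi-1)/(4m)$. The definition of $k$ gives
\[
c_n\Big((u^2)''-\frac CS(u^2)'\Big)=u'^2-\frac{(m-1)^2u^2k}{4mS^2}.
\]
Adding the last two formulas and using \eqref{kb}, we get the second identity.

Since $I/S$ is non-decreasing and $-(S^{2-m}C^{-3})'\le(m+1)S^{1-m}C^{-2}$, we have
\[
\theta\ge\theta_0:=\frac{\varpi S^2}{(m^2-1)C^2},\qquad\text{while}\quad 1+\theta_0\le\frac{m^2}{m^2-1}.
\]
Using $2(m+1)(m-1)^2\ge m^3$, then \eqref{kb}, and then Lemma \ref{L2}, we conclude that
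\[
\frac{\lambda\theta}{1+\theta}\ge\frac{2(m+1)\varpi S^2}{m^2C^2}\ge\frac{m\varpi S^2}{(m-1)^2C^2}\ge\frac k{C^2}>-\Lambda.\qedhere
\]
\end{proof}

\section{The second variation on hyperbolic space}

\noindent{\bf Proof of Theorem \ref{T4}.}

\medskip\noindent{\bf Step 1:} Decomposition into spherical harmonics.

The function $\psi=h(x,x)/(2z)$ satisfies $\Delta_g\psi=n\psi$ and $\nabla^2\psi-\psi g=E$. Thus $E$ is trace-free and divergence-free. Also $|E|^2=z^2$. Write $\psi=\sum_j\psi_j(r)Y_j$ in an orthonormal basis of spherical harmonics on $\mathbb S^m$, and $E=\sum_jE_j$ accordingly. Harmonics of degree $0$ and $1$ give $E_j=0$.

Fix $j$ with degree $\ell\ge2$ and $\psi_j\not\equiv0$. Put
\[
\lambda=\ell(\ell+m-1)\ge2n,\qquad M=\lambda-m,\qquad Q=S\psi_j'-C\psi_j .
\]
The equation for $\psi_j$ gives
\begin{equation}\label{Q}
M\psi_j=\dot Q+mCQ,\qquad \ddot Q=\lambda Q-(m-1)C\dot Q .
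\end{equation}
Near $r=0$, $Q$ is asymptotic to a non-zero multiple of $r^\ell$, which we may take positive. Since $S^{m-1}\dot Q=\lambda\int_0^rS^{m-2}Q\,dr$, we get $0<\dot Q\le\lambda Q/((m-2)S)$. So $Q$ is bounded and $\dot Q=O(1/S)$.

The radial and mixed components of $E_j$ are $S^{-2}\dot QY_j$ and $S^{-2}Q\nabla Y_j$. The trace-free part of its tangential component is that of $S^{-2}\psi_j\nabla^2Y_j$, and the trace-free part of $\nabla^2Y_j$ has squared $L^2$ norm $\lambda M(m-1)/m$. Therefore $e_j:=\int_{\mathbb S^m}|E_j|^2=N/(MS^4)$, where
\[
N=(2M+m-1)\dot Q^2+2\lambda(m-1)CQ\dot Q+\lambda\big(2M+m(m-1)C^2\big)Q^2 .
\]

Components with different $j$ are orthogonal on each sphere, so $\sum_je_j=\int_{\mathbb S^m}z^2$. Since $\Delta_gz^2=2(2-m)z^2$, this sum and its derivative decay exponentially. Integrating by parts and using \eqref{V},
\begin{align*}
\Big(c_n+\frac1{12m(m-1)}\Big)\int z^2u^2dv_g&=\int Vz^2dv_g=\int\Big(\tfrac12\Delta_gV+(m-1)V\Big)z^2dv_g\\
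&=\sum_j\int_0^\infty S^mV\Big(\tfrac12\Delta_ge_j+(m-1)e_j\Big)dr .
\end{align*}

We take for $v$ a finite sum of terms $u'wY_j$ with $w\in C_c^\infty(0,\infty)$. Differentiating \eqref{equ} shows that such a term contributes $\int S^mu'^2(w'^2+Mw^2/S^2)dr$ to the quadratic part of $\J$. Its contribution to the linear part is
\[
-4\int_0^\infty S^mu'\Big(u''-\frac CSu'\Big)\frac{\dot Q}{S^2}\,w\,dr
=2\int_0^\infty S^mu'^2\Big(\frac{\dot Q}{S^2}w'+\frac{C\dot Q+\lambda Q}{S^3}w\Big)dr .
\]
Define $\omega$ by $(m-1)\omega=Mw+(C\dot Q+\lambda Q)/S$. By \eqref{Q}, $w'+\dot Q/S^2=(m-1)(\omega'+\dot Q)/M$. Completing the squares, we obtain $\inf_v\J(v)\le\sum_j\J_j$, where
\begin{align}\label{Jj}
\J_j={}&\frac{(m-1)^2}{M^2}\min_\omega\int_0^\infty S^mu'^2\Big[(\omega'+\dot Q)^2+\frac{M\omega^2}{S^2}\Big]dr\\
&+\int_0^\infty S^m\Big[u'^2\mathcal K-V\Big(\tfrac12\Delta_ge_j+(m-1)e_j\Big)\Big]dr,\notag
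\end{align}
\[
\mathcal K=\frac K{MS^4},\qquad K=M\dot Q^2+2\lambda MQ^2-(C\dot Q+\lambda Q)^2 .
\]
The minimum is taken over the completion of $C_c^\infty(0,\infty)$ for the form $\int S^mu'^2(\omega'^2+\omega^2/S^2)dr$. This space contains $(C\dot Q+\lambda Q)/S$, which is $O(r)$ at $0$ and, with its derivative, $O(1/S)$ at infinity. It remains to prove that each $\J_j$ is negative.

\medskip\noindent{\bf Step 2:} The second integral in \eqref{Jj}.

Let $T=C\dot Q^2+2\lambda Q\dot Q+\lambda mCQ^2$. From \eqref{Q} and $\dot C=C^2-1$,
\begin{align*}
\dot K+(m-3)CK&=\tfrac12\dot N-2CN+(m-1)S^2T,\\
\dot T+(m-3)CT&=N-mS^2(\dot Q^2+\lambda Q^2).
\end{align*}
These are checked by comparing the coefficients of $\dot Q^2$, $Q\dot Q$ and $Q^2$. In the first, both sides equal
\[
C\big[(m-1)(C^2-2)-(m+3)M\big]\dot Q^2+2\lambda(2M-m+1)Q\dot Q+\lambda C\big[(m-5)M-m(m-1)\big]Q^2 .
\]
Multiply the first identity by $S^{m-5}/M$, differentiate in $r$, and use the second. This gives
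\[
S^{-m}\big(S^{-1}(S^{m+1}\mathcal K)'\big)'=\tfrac12\Delta_ge_j+(m-1)e_j-m(m-1)\frac{\dot Q^2+\lambda Q^2}{MS^2}.
\]
We multiply by $S^mV$ and integrate by parts twice. There are no boundary terms, since $\mathcal K$ is regular at $0$ and $\mathcal K,\mathcal K'=O(S^{-2})$ at infinity. By \eqref{V}, the left side becomes $\int S^mu'^2\mathcal K\,dr$. Passing to the variable $t$, we arrive at
\begin{equation}\label{Jt}
\frac M{a^2}\J_j=\mathcal N-\int_{-\infty}^0\Phi^2(1+\theta)(\dot Q^2+\lambda Q^2)\,dt,
\end{equation}
where
\[
\mathcal N=\frac{(m-1)^2}M\min_\omega\int_{-\infty}^0\Phi^2y^2\Big[\Big(\frac{\dot\omega}S+\dot Q\Big)^2+\frac{M\omega^2}{S^2}\Big]dt .
\]

\medskip\noindent{\bf Step 3:} A sum of squares.

For the minimizer $\omega$, set
\[
Z=-\frac{m-1}My\Big(\frac{\dot\omega}S+\dot Q\Big),\qquad P=-(m-1)\frac{y\omega}S .
\]
The Euler--Lagrange equation is $(\Phi^2yZ/S)^{\textstyle\cdot}=\Phi^2yP/S$, that is, $P=\dot Z+\beta Z$. By definition $\mathcal N=\int\Phi^2(MZ^2+P^2)$, while testing the equation with $\omega$ gives $\mathcal N=-(m-1)\int\Phi^2yZ\dot Q$. Writing $\mathcal N=2\mathcal N-\mathcal N$ in \eqref{Jt},
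\[
-\frac M{a^2}\J_j=\int_{-\infty}^0\Phi^2\Big[(1+\theta)(\dot Q^2+\lambda Q^2)+2(m-1)yZ\dot Q+MZ^2+P^2\Big]dt .
\]
By \eqref{Q} and \eqref{ric},
\begin{align*}
(m-1)\Phi^2yZ\dot Q&=\Phi^2(\dot Z\dot Q+\lambda ZQ)-(\Phi^2Z\dot Q)^{\textstyle\cdot},\\
\Phi^2P^2&=\Phi^2\big(\dot Z^2+(m+\Lambda)Z^2\big)+(\Phi^2\beta Z^2)^{\textstyle\cdot}.
\end{align*}

As $t\to-\infty$, the boundary terms vanish along a sequence, because $\beta$ is bounded and $Z,\dot Q\in L^2(\Phi^2dt)$. As $t\to0$, both $\Phi^2$ and $\Phi^2y/S$ are comparable to $|t|$, and $\Phi^2\beta$ is bounded. The function $\Phi^2yZ/S$ has an integrable derivative there, and its limit is zero because $Z\in L^2(|t|dt)$. The Cauchy--Schwarz inequality then bounds $Z(t)^2$ by a multiple of $\int_t^0\Phi^2P^2$, which tends to $0$. So these boundary terms vanish too, and
\[
-\frac M{a^2}\J_j=\int_{-\infty}^0\Phi^2\Big[(\dot Q+\dot Z)^2+\theta\dot Q^2+\lambda(Q+Z)^2+\lambda\theta Q^2+\Lambda Z^2\Big]dt .
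\]
The last three terms are a quadratic form in $(Q,Z)$ with determinant $\lambda(\lambda\theta+(1+\theta)\Lambda)$. It is positive definite by \eqref{det}. Hence $\J_j<0$. \hfill$\Box$

\section{Boundary expansions and the mass of a domain bounded by spheres}

On a smooth bounded domain, $\Rh$ has a polyhomogeneous expansion at the boundary, which can be differentiated and has no logarithm before order $d^{n+1}$ \cite{Mz,ACF}. In particular, $\Rh/2=d+\kappa_1d^2+\kappa_2d^3+o(d^3)$ with $\kappa_i\in C^\infty(\partial D)$. We denote by $\mathring h$ the trace-free second fundamental form at the nearest boundary point.

\begin{lemma}\label{harm}
If $n=3$, then $\Ra/\Rh=1+\frac1{48}|\mathring h|^2d^2+o(d^2)$ uniformly as $d\to0$.
\end{lemma}

\begin{proof}
The ratio is M\"obius invariant. By M\"obius maps that preserve the normal line and range in a compact family, we may assume that the point is $(0,d)$ and that $\partial D$ is locally $z=\frac12h(x,x)+\varphi_3(x)+O(|x|^4)$, with $h=\mathring h$ and $\varphi_3$ a cubic form. The equation $2\rho\Delta\rho=3(|\nabla\rho|^2-1)$ for $\rho=\Rh/2$ gives $\Rh=2d(1-\frac13|h|^2d^2+o(d^2))$ at this point.

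Now dilate by $1/d$, so that the point becomes $X_0$. Let $L=|X+X_0|$ and $\varrho=\sqrt{1+|x|^2}$. The function
\[
H_1=-h_{ij}\partial_{ij}\big(L-z\log(L+z+1)\big)=\frac{h(x,x)}{L^3}\Big(1-\frac{z(2L+z+1)}{(L+z+1)^2}\Big)
\]
is harmonic off the negative $z$-axis and vanishes at $X_0$. For small fixed $c$, consider the harmonic function
\[
d^{-2}\big(H(\cdot,X_0)-L^{-1}-d\,H_1\big)
\]
in the part of the dilated domain where $|X|<c/d$. It is uniformly bounded on $|X|=c/d$, where the Green function is $O(d^2)$ by boundary Lipschitz estimates. On the rest of the boundary $H(X,X_0)=|X-X_0|^{-1}$, so by Taylor's formula it equals
\[
\frac{2\varphi_3(x)}{\varrho^3}+\frac{h(x,x)^2}2\Big(\frac3{\varrho^5}+\frac{2\varrho+1}{\varrho^3(\varrho+1)^2}\Big)+O(d\varrho),
\]
which is also uniformly bounded. The harmonic measure at $X_0$ converges weakly to $dx/(2\pi\varrho^3)$, and $h(x,x)^2$ has angular mean $|h|^2|x|^4/4$. Hence the value at $X_0$ is, up to $o(1)$,
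\[
\frac{|h|^2}8\int_1^\infty\Big(\frac{3(\varrho^2-1)^2}{\varrho^7}+\frac{(\varrho-1)^2(2\varrho+1)}{\varrho^5}\Big)d\varrho=\frac5{32}|h|^2 .
\]
Since $L(X_0)=2$, this means that $\Ra=2d(1-\frac5{16}|h|^2d^2+o(d^2))$. The argument applies along any sequence of boundary points, which gives uniformity.
\end{proof}

Suppose now that $\partial D$ has a non-umbilic point. After a M\"obius map, this point is $0$ and $\partial D$ is locally $z=\frac12h(x,x)+O(|x|^3)$, with $h$ trace-free and $|h|=1$.

\begin{lemma}\label{fermi}
There is a metric $\bar g=e^{2\sigma}g_{\rm Eucl}$, with $\sigma=O(|X|^2)$, whose Fermi coordinates $X=(x,z)$ at $0$ have the following properties.
\begin{enumerate}
\item $\bar g=dz^2+\gamma$, with $J=\sqrt{\det\gamma}=1+O(|X|^3)$ and $\gamma^{ij}=\delta_{ij}+2zh_{ij}+\gamma_2^{ij}+O(|X|^3)$. Here $\gamma_2$ is quadratic, and the mean of $\gamma_2^{ij}x_ix_j/|x|^2$ over spheres $|x|=\text{const}$ is $2z^2/m$.
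\item If $f=e^{(n-2)\sigma/2}\sqrt z\,W$ is supported near $0$, then
\begin{equation}\label{EW}
\E(f)=\int z\big(W_z^2+\gamma^{ij}W_iW_j+\mathcal UW^2\big)J\,dX,\qquad\lim_{X\to0}\mathcal U=-c_n-\frac b2,
\end{equation}
where $b=\frac1{6m(m-1)}$ if $R=\Rh$, and $b=\frac1{16}$ if $R=\Ra$ and $n=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\partial_\nu\sigma$ so that $\partial D$ is $\bar g$-minimal near $0$. Choose the tangential Hessian of $\sigma$ at $0$ so that the boundary metric has zero Ricci curvature there, and $\partial_\nu^2\sigma(0)$ so that $\operatorname{Ric}_{\bar g}(\nu,\nu)=-1$ at $0$. Use normal coordinates on the boundary.

Then $\partial_z\log J=0$ on $z=0$, and $\partial_z^2\log J(0)=-|h|^2-\operatorname{Ric}(\nu,\nu)=0$. So $J=1+O(|X|^3)$ and $\partial_zJ=O(z|X|)$. Expanding the determinant gives $\operatorname{tr}\gamma_2=2z^2$. In $\gamma_2^{ij}x_ix_j$, the part without $z$ vanishes by the Gauss lemma and the part linear in $z$ is odd in $x$. This proves (1).

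By the Gauss equation, $\operatorname{Scal}_{\bar g}(0)=-1$. The function $\bar\rho=e^\sigma\Rh/2$ solves
\[
\bar\rho^2\operatorname{Scal}_{\bar g}+2m\bar\rho\Delta_{\bar g}\bar\rho-nm|\nabla\bar\rho|^2=-nm .
\]
Inserting its expansion gives $\bar\rho=z(1-bz^2+o(z^2))$ as $X\to0$, with $b=\frac1{6m(m-1)}$. For $\Ra$, Lemma \ref{harm} gives the same with $b=\frac1{12}-\frac1{48}$. Conformal covariance now yields \eqref{EW} with
\[
\mathcal U=c_n\operatorname{Scal}_{\bar g}-\frac{\partial_zJ}{2zJ}+\frac14\big(z^{-2}-\bar\rho^{-2}\big).\qedhere
\]
\end{proof}

We turn to domains bounded by spheres. As in \cite{BFL} for the half-space, adding one angular variable turns the operator into a conformal Laplacian. We use the positive mass theorem in the following form \cite{Wi,Ba}: a complete, scalar-flat, asymptotically flat spin manifold with a $C^2$ metric has positive mass unless it is Euclidean space.

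\begin{prop}\label{mass}
Let $D=\R^n_+\setminus\Sigma$, where $\Sigma$ is a non-empty finite union of disjoint closed balls in $\R^n_+$. Let $R=\Rh$ and $\mathcal V=z(R^{-2}-(2z)^{-2})$, and assume that $\mu(D)>0$. Then $\mathcal V\ge0$, and there is a Lipschitz function $w$, vanishing near $\Sigma$ and equal to $1$ for large $|X|$, such that
\[
\mathcal F(w):=\int_D\big(z|\nabla w|^2-\mathcal Vw^2\big)dX<0 .
\]
\end{prop}

\begin{proof}
Write $\rho=R/2$ and $g_D=U^{4/(n-2)}g$. By comparison $U\ge1$, so $\mathcal V\ge0$. Also $U\to1$ at infinity in $\Hn$, and
\[
\Delta_g(U-1)=\tfrac{n(n-2)}4(U^{2^*-1}-U)\ge n(U-1).
\]
Comparing with the Green function of $n-\Delta_g$ and using elliptic estimates, we get, as $r\to\infty$,
\begin{equation}\label{as}
\rho/z-1=O\big(z^n(1+|X|^2)^{-n}\big),
\end{equation}
with the same bound for all hyperbolic derivatives.

Let $\mathcal M$ be obtained from $\overline D\times\mathbb S^1$, with the closure taken in $\mathbb S^n$, by collapsing the circles over $\partial D$. In the coordinates $(x,z\cos\alpha,z\sin\alpha)\in\R^{n+1}$, consider
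\[
\hat g=\rho^2(g_D+d\alpha^2)=|dx|^2+dz^2+\rho^2d\alpha^2 .
\]
By \eqref{as}, this metric is $C^{2,1}$ across $z=0$ and is asymptotically flat of order $n$, so it has zero mass. The same description holds at every boundary point after a M\"obius map. Thus the conformal class of $g_D+d\alpha^2$ extends to the closed manifold $\mathcal M$.

For a bounded M\"obius image $D'$ of $D$, $\mathcal M$ is the rounded boundary of $D'\times B^2\subset\R^{n+2}$, so it is spin. It is not a sphere. Indeed, an arc from a component of $\partial\Sigma$ to $\{z=0\}$ generates a $2$-sphere in $\mathcal M$, which meets that component transversally in exactly one point.

On functions independent of $\alpha$, the conformal Laplacian of $g_D+d\alpha^2$ is $-\Delta_{g_D}-m^2/4$, the operator in \eqref{conf}. Its first eigenvalue on $\mathcal M$, for an $\mathbb S^1$-invariant metric of the class, is positive. Otherwise the first eigenfunction, cut off near the codimension two set $\partial D$, would give $\mu(D)\le0$.

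So there is a positive invariant Green function with pole at the point $\infty\in\partial D$. Relative to $\hat g$, it has the expansion $\Gamma=1+A|X|^{1-n}+O(|X|^{1/2-n})$, which can be differentiated once. The metric $\Gamma^{4/(n-1)}\hat g$ on $\mathcal M\setminus\{\infty\}$ is complete and scalar-flat, and its mass is a positive multiple of $A$. Hence $A>0$.

The function $w_0=\sqrt{\rho/z}\,\Gamma$ solves $-\operatorname{div}(z\nabla w_0)=\mathcal Vw_0$ and has the same expansion as $\Gamma$. Let $\chi$ vanish near $\Sigma$ and equal $1$ outside a small neighborhood of $\Sigma$. Integration by parts gives
\[
\mathcal F(\chi w_0)=\int zw_0^2|\nabla\chi|^2-(n-1)A\int_{\mathbb S^{n-1}_+}z .
\]
Since $w_0^2=O(\operatorname{dist}(\cdot,\Sigma))$, a logarithmic cut-off makes the first term arbitrarily small. Interpolating between $w_0$ and $1$ on $L<|X|<2L$ changes $\mathcal F$ by $o(1)$ as $L\to\infty$.
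\end{proof}

\section{Strict inequality and existence of extremals}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
Balls satisfy \eqref{BFL} by M\"obius invariance. If every point of $\partial D$ is umbilic, then its components are round spheres. So $D$ is either a ball or a M\"obius image of a domain as in Proposition \ref{mass}. It therefore suffices to prove $\mu(D)<\mu_n$ in the three cases below. In the first two, we dilate the coordinates of Lemma \ref{fermi} by $1/\delta$, and $\eta$ is a radial cut-off function with small support, equal to $1$ near $0$.

\medskip\noindent{\bf Case 1:} A non-umbilic point, $n\ge4$, $R=\Rh$.

Let $v$ be given by Theorem \ref{T4}, let $W_1=z^{-m/2}v$, and let $f_\delta$ correspond to
\begin{equation}\label{test}
W=\eta(\delta X)\,(W_0+\delta W_1).
\end{equation}
Put $\mathcal A=\int u^{2^*}dv_g=\int z|\nabla W_0|^2$, so that $\mu_n=\mathcal A^{1-2/2^*}$. By Lemma \ref{decay}, the cut-off costs $O(\delta^m)=o(\delta^2)$. Since $m\ge3$, the functions $z|X|^2|\nabla W_0|^2$ and $zW_0^2$ are integrable. So the remainders in Lemma \ref{fermi} contribute $o(\delta^2)$ by dominated convergence. The terms of order $\delta$ vanish, because $h$ is trace-free and $v$ has zero spherical means. Thus
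\begin{align}
\E(f_\delta)&=\mathcal A+\delta^2\int\Big[\frac2mz^3|\nabla_xW_0|^2-\Big(c_n+\frac b2\Big)zW_0^2\label{exp}\\
&\hspace{6em}+4z^2h(\nabla_xW_0,\nabla_xW_1)+z|\nabla W_1|^2\Big]dX+o(\delta^2),\notag\\
\mu_n\|f_\delta\|_{2^*}^2&=\mathcal A+\delta^2(2^*-1)\int u^{2^*-2}v^2\,dv_g+o(\delta^2).\notag
\end{align}
In hyperbolic terms, the difference is $\delta^2\J(v)+o(\delta^2)$. It is negative for small $\delta$.

\medskip\noindent{\bf Case 2:} A non-umbilic point, $n=3$, either radius.

We use \eqref{test} with $W_0$ from \eqref{G3} and
\[
W_1=\chi(|X|)\frac{h(x,x)}{|X|^3}\Big(1+\frac z{|X|}\Big),
\]
where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. To apply Lemma \ref{crit}, we must adjust $f_\delta$ near the pole. On compact sets, the dilated Fermi map is
\[
\Theta_\delta(X)=X+\delta\big(-z\,hx,\tfrac12h(x,x)\big)+O(\delta^2),
\]
and $\sigma=O(\delta^2)$, with all derivatives. Let $\zeta$ be a cut-off function, radial about $X_0$, supported in $B_{1/2}(X_0)$ and equal to $1$ near $X_0$. In the definition of $f_\delta$, replace $\Theta_\delta$ by $\zeta X+(1-\zeta)\Theta_\delta$ and $\sigma$ by $(1-\zeta)\sigma$. Near $X_0$, the function $f_\delta$ is then exactly $\sqrt z\,W_0$ in the dilated Euclidean coordinates.

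We expand $\E^{\rm ren}(f_\delta)$. The term of order zero vanishes. The term of order $\delta$ is an $O(2)$-invariant linear function of the trace-free matrix $h$, so it vanishes too. The remaining contribution of $|X|\le3$, the cut-off $\eta$ and the cubic remainders are $O(\delta^2)$.

For large $|X|$ we have $W_0=2|X|^{-2}(1+O(|X|^{-2}))$. So the integrand in \eqref{exp} is, to leading order, homogeneous of degree $-3$. It follows that
\[
\E^{\rm ren}(f_\delta)=4\pi\big(\kappa+o(1)\big)\delta^2\log\frac1\delta ,
\]
where $\kappa$ is the sum of four terms corresponding to those of \eqref{exp}. With $s=z/|X|$, they are
\begin{gather*}
8\int_0^1s^3(1-s^2)\,ds=\frac23,\qquad -\frac18-\frac b2,\qquad -8\int_0^1s^2(1-s^2)^2(1+s)\,ds=-\frac{33}{35},\\
\frac18\int_0^1s(1-s^2)^2\big[1-s^2+9(1+s)^2\big]ds=\frac{59}{140}.
\end{gather*}
For the third, we integrated by parts in $x$ and used $h_{ij}\partial_{ij}|X|^{-2}=8h(x,x)|X|^{-6}$ and $\int_{\mathbb S^1}h(x,x)^2=\pi/2$. For the fourth, we viewed $z\,dX$ as the measure of $\R^4$ in cylindrical coordinates, where $h(x,x)/|X|^2$ is a spherical harmonic with eigenvalue $8$.

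Hence $\kappa=\frac{17}{840}-\frac b2$. This is $-\frac3{140}$ for $\Rh$ and $-\frac{37}{3360}$ for $\Ra$. In both cases Lemma \ref{crit} applies.

\medskip\noindent{\bf Case 3:} $D=\R^n_+\setminus\Sigma$, $n\ge3$, $R=\Rh$.

We may assume $\mu(D)>0$. Let $w$ be as in Proposition \ref{mass}, extended by zero. Set $W_\varepsilon(X)=W_0(\varepsilon X)$ and $f_\varepsilon=\sqrt z\,wW_\varepsilon$. The energy density of $f_\varepsilon$ is
\[
z|\nabla W_\varepsilon|^2+z\nabla W_\varepsilon\cdot\nabla\big((w^2-1)W_\varepsilon\big)+W_\varepsilon^2\big(z|\nabla w|^2-\mathcal Vw^2\big).
\]
The second term has support in a fixed bounded set, and its integral tends to $0$. By Fatou's lemma, the upper limit of the integral of the third is at most $W_0(0)^2\mathcal F(w)<0$.

If $n=3$, the first term has zero renormalized integral, so Lemma \ref{crit} applies. If $n\ge4$, its integral is $\varepsilon^{-m}\mathcal A$, while
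\[
\mu_n\|f_\varepsilon\|_{2^*}^2=\mu_n\big(\varepsilon^{-2^*m/2}\mathcal A+O(1)\big)^{2/2^*}=\varepsilon^{-m}\mathcal A+o(1).
\]
So $\E(f_\varepsilon)<\mu_n\|f_\varepsilon\|_{2^*}^2$ for small $\varepsilon$. \hfill$\Box$

\begin{remark}
The test functions of Cases 1 and 2 are supported near one boundary point, and both radii increase with the domain. (On a rough domain, $\Rh$ is defined by exhaustion.) Comparing $D$ with a larger smooth domain that agrees with it near that point, we see that these two cases only require $\partial D$ to be smooth near a single non-umbilic point.
\end{remark}

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
The one-dimensional Hardy inequality bounds $\int d^{-1/2}W^2$ by a multiple of $\|\sqrt d\,W\|^2$. Hence the map $\sqrt d\,W\mapsto W$ is compact from $\mathcal H$ to $L^2(D)$. By \eqref{gs}, a minimizing sequence $f_j=\sqrt d\,W_j$ with $\|f_j\|_{2^*}=1$ is then bounded in $\mathcal H$. We may assume that it converges weakly and almost everywhere to $f=\sqrt d\,W$.

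Use a partition of unity, with \eqref{HSM} in almost isometric boundary charts and the Sobolev inequality in the interior. For each $\varepsilon>0$, this gives a constant $C_\varepsilon$ such that, for all $\sqrt d\,\phi\in\mathcal H$,
\[
(\mu_n-\varepsilon)\|\sqrt d\,\phi\|_{2^*}^2\le\int d\,|\nabla\phi|^2+C_\varepsilon\int\phi^2 .
\]
Apply this to $\phi=W_j-W$, and put $\alpha=\|f\|_{2^*}^{2^*}\in[0,1]$. By \eqref{gs} and the Brezis--Lieb lemma,
\[
\mu(D)\ge\E(f)+\mu_n(1-\alpha)^{2/2^*}\ge\mu(D)\,\alpha^{2/2^*}+\mu_n(1-\alpha)^{2/2^*}.
\]
Since $\mu(D)<\mu_n$ and $\mu_n>0$, this forces $\alpha=1$, whatever the sign of $\mu(D)$. So $f$ is an extremal. \hfill$\Box$

\end{document}
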